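\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm,paralist}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\cor}{\mathrm{cor}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\lang}{\longrightarrow}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{\bf On the Neukirch--Uchida theorem for infinite extensions and for Sylow subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $K$ be an algebraic extension of $\Q$ whose degree is not divisible by $p^\infty$ for some prime number $p$. Under a weak condition on wild ramification, we show that every continuous injection $G_K\to G_\Q$ is a conjugation. This extends the Neukirch--Uchida theorem for quasi-number fields of Minamide, Sawada and Tsujimura and answers a question of theirs. The proof takes place in a Sylow subgroup. We also solve the isomorphism problem for the Sylow subgroups of absolute Galois groups of global function fields.
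\end{abstract}

\section{Introduction}

Let $K\subset\Qb$ be a field, possibly of infinite degree over $\Q$, and let $G_K\subset G_\Q$ be its absolute Galois group. Degrees and indices are supernatural numbers, subgroups are closed and homomorphisms are continuous. For a prime $v$ of $\Qb$ above a prime number $\ell$, we write $D_v\supset I_v\supset R_v$ for the decomposition, inertia and wild inertia groups in $G_\Q$. Recall that $R_v$ is a free pro-$\ell$-group of infinite rank. We prove the following theorem.

\begin{theorem}\label{main}
Let $K\subset\Qb$ be a field such that

\smallskip
\begin{compactitem}
\item[\rm (i)] $[K:\Q]$ is not divisible by $p^\infty$ for some prime number $p$,
\item[\rm (ii)] $G_K\cap R_v$ is non-abelian for all $v$ above a set of prime numbers of Dirichlet density $1$.
\end{compactitem}

\smallskip\noindent
Then for every injective homomorphism $\alpha:G_K\to G_\Q$ there is a unique $\sigma\in G_\Q$ with $\alpha(x)=\sigma x\sigma^{-1}$ for all $x\in G_K$. In particular, the natural map
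\[
\mathrm{Isom}(K',K)\lang \mathrm{Isom}(G_K,G_{K'})/\mathrm{Inn}(G_{K'})
\]
is bijective for every algebraic extension $K'$ of\/ $\Q$.
\end{theorem}

\noindent
{\bf Remarks.} 1. Minamide, Sawada and Tsujimura \cite{MST} call $K$ a \emph{$p$-quasi-number field} if the degree of its \emph{Galois closure} over $\Q$ is not divisible by $p^\infty$. Their Theorem~D gives the above bijection when $K$ and $K'$ are $p$-quasi-number fields for the same $p$, and they ask whether one may allow different primes for the two fields. By Lemma~\ref{quasi} below, every $p$-quasi-number field satisfies (i) and (ii). So the answer is yes, and in fact no assumption on $K'$ is needed.

\smallskip\noindent
2. Condition (ii) holds whenever almost all primes have finite wild ramification index in $K$. For example, choose fields $K_n$ of degree $n=3,5,7,\dots$ with Galois group $S_n$ and with pairwise coprime discriminants. Their compositum satisfies (i), with $p=2$, and (ii). It is not a $p$-quasi-number field for any $p$.

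\smallskip\noindent
3. Condition (i) cannot be omitted. The field $\Q^{\ab}$ satisfies (ii). Its absolute Galois group is projective, and therefore embeds into the absolute Galois group of $\Q^{\mathrm{tr}}(\sqrt{-1})$, which is free of countable rank (see \cite{Ja}); here $\Q^{\mathrm{tr}}$ is the field of totally real numbers. Such an embedding is not a conjugation.

\bigskip
Fix a prime number $p$. We call a subgroup $T$ of the absolute Galois group of a global field \emph{local} if it is isomorphic to a non-abelian semidirect product $\Z_p\rtimes\Z_p$. By Lemma~\ref{local} below, a local subgroup fixes a unique prime, and so it has a well-defined \emph{residue characteristic}. We deduce Theorem~\ref{main} from the next result, in which condition (ii) does not appear.

\begin{theorem}\label{criterion}
Let $K\subset\Qb$ be a field whose degree is not divisible by $p^\infty$, and let $\alpha:G_K\to G_\Q$ be an injective homomorphism. The following are equivalent.

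\smallskip
\begin{compactitem}
\item[\rm (a)] $\alpha$ is the conjugation by an element $\sigma\in G_\Q$.
\item[\rm (b)] For all $\ell$ in a set of prime numbers of Dirichlet density $1$, the map $\alpha$ sends local subgroups of residue characteristic $\ell$ to local subgroups of residue characteristic $\ell$.
\end{compactitem}

\smallskip\noindent
The element $\sigma$ in {\rm (a)} is unique.
\end{theorem}

Theorem~\ref{criterion} applies in particular when $G_K$ is a $p$-Sylow subgroup of the absolute Galois group of a number field. It is not known to us whether (b) is automatic in this case, and we do not decide when two such Sylow subgroups are abstractly isomorphic. For function fields we can answer the latter question completely.

\begin{theorem}\label{function}
Let $k_1$ be a global function field with field of constants $\F_{\ell^{a_1}}$, where $\ell\neq p$, and let $k_2$ be any global field. Let $P_i$ be a $p$-Sylow subgroup of $G_{k_i}$. The following are equivalent.

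\smallskip
\begin{compactitem}
\item[\rm (a)] The pro-$p$-groups $P_1$ and $P_2$ are isomorphic.
\item[\rm (b)] $k_2$ is a function field with field of constants $\F_{\ell^{a_2}}$, where $v_p(a_1)=v_p(a_2)$.
\item[\rm (c)] The fixed fields of $P_1$ and $P_2$ are isomorphic.
\end{compactitem}
\end{theorem}

\noindent
Thus a single $p$-Sylow subgroup determines the characteristic $\ell$. Since the $\ell$-Sylow subgroups are free of countable rank, two global function fields have isomorphic $p$-Sylow subgroups for all $p$ if and only if their fields of constants are isomorphic.

\bigskip
For number fields $K$ and $K'$, the bijection of Theorem~\ref{main} is due to Neukirch \cite{Ne}, Uchida \cite{Uc}, Ikeda and Iwasawa; see \cite{NSW}, Ch.~XII. Certain fields of infinite degree were treated by Ozaki before \cite{MST}; see the discussion there. Shimizu \cite{Sh} studies maximal pro-$p$ \emph{quotients}, using $p$-adic transcendence.

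The Sylow subgroups for $p$-adic fields were determined by Labute \cite{La}, in answer to a question of Serre. The global problem was taken up by Bary-Soroker, Jarden and Neftin \cite{BJN}. Answering a question of Pop, Lubotzky and Neftin \cite{LN} found non-isomorphic number fields whose $p$-Sylow subgroups are conjugate in $G_\Q$ for all $p$. By Theorem~\ref{criterion}, conjugations account for all isomorphisms which respect residue characteristics.

\bigskip
Two classical ideas are used in Section~2: Neukirch's detection of primes by Brauer groups, and Uchida's use of extensions with Galois group $\F_p[\Gamma]^n$. The plan of first proving conjugacy one procyclic subgroup at a time also appears in \cite{MST}. The rigidity theorem proved there (Theorem~B) requires a nontrivial normal subgroup of $G_\Q$ inside the given group. We replace it by Proposition~\ref{rigid}.

\section{Proof of Theorems~\ref{main} and \ref{criterion}}

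In this section $k$ denotes a global field of characteristic different from $p$, and $\chi:G_k\to\Z_p^\times$ is the cyclotomic character. For a prime $v$ of the separable closure, $D_v$ and $I_v$ are taken in $G_k$. We call $v$ \emph{tame} if it is nonarchimedean and does not divide $p$.

For tame $v$, a $p$-Sylow subgroup $Q$ of $D_v$ is a semidirect product $(Q\cap I_v)\rtimes\Z_p$. Here $Q\cap I_v\cong\Z_p$, the action is given by $\chi$, and $\chi$ is injective on $Q/(Q\cap I_v)$; see \cite{NSW}, VII \S5. Hence the open subgroups of $Q$ are local, and all other subgroups have cohomological dimension at most~$1$.

If $U\subset G_k$ is a pro-$p$-group, then its fixed field contains $\mu_p$, and the restriction map
\[
H^2(U,\Z/p\Z)\lang\prod_v H^2(U\cap D_v,\Z/p\Z) \leqno (*)
\]
is injective. This is the Hasse principle for the Brauer group, passed to the limit. Indeed, a nonzero class is defined over a finite subextension of the fixed field. Over each larger finite subextension its support is finite and nonempty, and these supports have a nonempty inverse limit.

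The first part of the next proof is the usual argument for Demu\v{s}kin subgroups, cf.\ \cite{Sh}, Proposition~1.3.

\begin{lemma}\label{local}
Let $T\subset G_k$ be a local subgroup, and let $I(T)$ be the kernel of $T\to T^{\ab}/\mathrm{torsion}$. Then $T\subset D_v$ for a unique prime $v$. This prime is tame, $T$ is open in a $p$-Sylow subgroup of $D_v$, and $I(T)=T\cap I_v$. Moreover, $T$ acts on $I(T)\cong\Z_p$ via $\chi$.
\end{lemma}

\begin{proof}
The group $T$ is a Poincar\'e group of dimension $2$. For a proper open subgroup $V$, the corestriction $H^2(V,\Z/p\Z)\to H^2(T,\Z/p\Z)$ is an isomorphism of groups of order $p$, and $\cor\circ\res=(T:V)=0$. So $H^2(T,\Z/p\Z)$ restricts to zero on every proper subgroup. By $(*)$, we have $T\subset D_v$ for some $v$. Decomposition groups of distinct primes intersect trivially (\cite{NSW}, 12.1.3), so $v$ is unique. It is nonarchimedean since $T$ is infinite.

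Suppose that $v\mid p$. Then $T=G_E$ for an algebraic extension $E|\Q_p$, which is infinite because $T$ is a pro-$p$-group. As $\Br(E)[p]\neq0$, the degree $[E:\Q_p]$ is not divisible by $p^\infty$. For all sufficiently large finite subextensions $E_0$, the degree $[E:E_0]$ is therefore prime to $p$, and $H^1(E_0,\Z/p\Z)$ injects into $H^1(T,\Z/p\Z)$. The first group has dimension greater than $[E_0:\Q_p]$ and the second has dimension $2$, a contradiction.

Hence $v$ is tame. Having cohomological dimension $2$, the group $T$ is open in a $p$-Sylow subgroup of $D_v$. The quotient $T/(T\cap I_v)\cong\Z_p$ acts faithfully via $\chi$ on $T\cap I_v\cong \Z_p$. Therefore $[T,T]$ is open in $T\cap I_v$, and $I(T)=T\cap I_v$.
\end{proof}

In particular, every isomorphism between local subgroups preserves $\chi$. The following lemma will provide many local subgroups in a given Sylow subgroup.

\begin{lemma}\label{move}
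Let $P$ be a $p$-Sylow subgroup of $G_k$, let $N\subset G_k$ be a normal subgroup, and let $v_0$ be a tame prime with $D_{v_0}\subset NP$. Then there is a prime $v\in Nv_0$ such that $P\cap D_v$ is a $p$-Sylow subgroup of $D_v$. Furthermore, the union of the local subgroups of $P$ is dense in $P$.
\end{lemma}

\begin{proof}
Let $Q$ be a $p$-Sylow subgroup of $D_{v_0}$. Since $P$ is a $p$-Sylow subgroup of $NP=PN$, there is $g\in N$ with $gQg^{-1}\subset P$. Put $v=gv_0$.

Now let $x\in P$ and let $N$ be open and normal. By Chebotarev's theorem there is a tame prime $v_0$, unramified in $G_k/N$, whose Frobenius is $xN$. Then $D_{v_0}\subset NP$. For $v$ as above, the local subgroup $P\cap D_v$ maps onto the $p$-group $\langle xN\rangle$.
\end{proof}

For the rest of this section, decomposition groups are taken in $G_\Q$. The next proposition adapts Uchida's method to pro-$p$ subgroups of infinite index.

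\begin{proposition}\label{rigid}
Let $P\subset G_\Q$ be a pro-$p$-group whose index is not divisible by $p^\infty$.

\smallskip
\begin{compactitem}
\item[\rm (i)] The centralizer of $P$ in $G_\Q$ is trivial.
\item[\rm (ii)] Let $\alpha:P\to G_\Q$ be a homomorphism such that, for each $x\in P$, the images of $x$ and $\alpha(x)$ are conjugate in every finite quotient of $G_\Q$. Then $\alpha$ is the conjugation by an element of $G_\Q$.
\end{compactitem}
\end{proposition}

\begin{proof}
By assumption, $P$ is a $p$-Sylow subgroup of $G_k$ for some number field $k$. Let $M\supset k$ be a finite Galois extension of $\Q$ with group $\Gamma$, and choose $n$ with $p^n>(\#\Gamma)^2$. There is a Galois extension $\widetilde M|\Q$ containing $M$ such that
\[
A:=\Gal(\widetilde M|M)\cong\F_p[\Gamma]^n
\]
as a $\Gamma$-module (\cite{NSW}, 9.2.9). The fixed points in $A$ of a nontrivial element of $\Gamma$ form a subgroup of index at least $p^n$. The image $\widetilde P$ of $P$ in $\Gal(\widetilde M|k)$ is a $p$-Sylow subgroup, so it contains the normal $p$-subgroup $A$.

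An element which centralizes $P$ therefore acts trivially on $A$, and so has trivial image in $\Gamma$. As $M$ is arbitrary, this proves (i).

In the situation of (ii), we have $\alpha(P\cap G_{\widetilde M})\subset G_{\widetilde M}$. Hence $\alpha$ induces a homomorphism $\beta:\widetilde P\to\Gal(\widetilde M|\Q)$, which sends each element to a conjugate. It follows that $A$ is the union of the subgroups
\[
A_g=\{a\in A\mid \beta(a)=g\cdot a\},\qquad g\in\Gamma.
\]
Choose $g$ with $(A:A_g)\leq\#\Gamma$. Let $x\in\widetilde P$, and denote the images of $x$ and $\beta(x)$ in $\Gamma$ by $\bar x$ and $\bar y$. For $a\in A_g\cap\bar x^{-1}\cdot A_g$ we have
\[
g\bar x\cdot a=\beta(xax^{-1})=\beta(x)\beta(a)\beta(x)^{-1}=\bar yg\cdot a .
\]
Thus $(g\bar x)^{-1}\bar yg$ fixes pointwise a subgroup of index at most $(\#\Gamma)^2<p^n$. We conclude that $\bar y=g\bar xg^{-1}$.

So for every $M$, the closed set of all $\sigma\in G_\Q$ with $\alpha(x)\equiv\sigma x\sigma^{-1}\bmod G_M$ for all $x\in P$ is nonempty. These sets decrease as $M$ grows, and by compactness they have a common element.
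\end{proof}

\begin{proof}[Proof of Theorem~\ref{criterion}]
Clearly (a) implies (b). Let $P$ be a $p$-Sylow subgroup of $G_K$. It is also a $p$-Sylow subgroup of $G_k$ for some number field $k\subset K$. The uniqueness of $\sigma$ follows from Proposition~\ref{rigid}\,(i).

Assume (b). We first verify the hypothesis of Proposition~\ref{rigid}\,(ii) for $\alpha|_P$. Let $x\in P$ and let $M|\Q$ be a finite Galois extension. Choose a finite Galois extension $M'|\Q$ containing $Mk$ such that $\alpha(P\cap G_{M'})\subset G_M$. By Chebotarev's theorem, the set in (b) contains a prime number $\ell\neq p$, unramified in $M'$, which lies below a prime $v_0$ with Frobenius $x|_{M'}$. Then $D_{v_0}\subset G_{M'}P\subset G_k$. Lemma~\ref{move} yields a prime $v\mid\ell$ such that $T=P\cap D_v$ is local and contains an element $y\equiv x\bmod G_{M'}$. By (b), we have $\alpha(T)\subset D_w$ for a prime $w$ above the same $\ell$.

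Let $t$ and $t'$ be the images of $y$ and $\alpha(y)$ in $\Gal(\overline\F_\ell|\F_\ell)=\widehat\Z$. Both lie in the factor $\Z_p$, and Lemma~\ref{local} gives
\[
\ell^{\,t}=\chi(y)=\chi(\alpha(y))=\ell^{\,t'} .
\]
The homomorphism $\widehat\Z\to\Z_p^\times$, $t\mapsto\ell^{\,t}$, is injective on $\Z_p$, so $t=t'$. Hence $y$ and $\alpha(y)$ act on $M$ as $\mathrm{Frob}_v^t$ and $\mathrm{Frob}_w^t$, which are conjugate in $\Gal(M|\Q)$. By the choice of $M'$, these are also the images of $x$ and $\alpha(x)$.

By Proposition~\ref{rigid}\,(ii), after composing $\alpha$ with an inner automorphism of $G_\Q$, we may assume that $\alpha$ is the identity on $P$. Let $N$ be an open normal subgroup of $G_K$ and put $U=P\cap N$. If $h\in G_K$ normalizes $U$, then
\[
\alpha(h)\,u\,\alpha(h)^{-1}=\alpha(huh^{-1})=huh^{-1}\quad\text{for all }u\in U.
\]
Proposition~\ref{rigid}\,(i), applied to $U$, shows that $\alpha(h)=h$. Since $U$ is a $p$-Sylow subgroup of $N$, its normalizer in $G_K$ maps onto $G_K/N$ by the Frattini argument. So the subgroup $\{h\in G_K\mid\alpha(h)=h\}$ maps onto every finite quotient of $G_K$, and is therefore equal to $G_K$.
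\end{proof}

To deduce Theorem~\ref{main}, we use the following variant of Neukirch's argument, cf.\ \cite{NSW}, XII \S1.

\begin{lemma}\label{neukirch}
Let $T\subset G_\Q$ be a local subgroup, and let $R\subset G_\Q$ be a subgroup of order prime to $p$ which is normalized by $T$. If $T\subset D_w$, then $R\subset D_w$.
\end{lemma}

\begin{proof}
Put $D=RT$. Let $V$ be an open normal subgroup of $D$ which acts trivially on $\mu_p$, and let $M$ be its fixed field. The group $V\cap R$ has order prime to $p$, and $V/(V\cap R)$ is isomorphic to an open subgroup of $T$. Hence $\Br(M)[p]\cong H^2(V,\Z/p\Z)$ has order $p$.

Let $d\in D$. The group $V\cap D_{dw}$ contains $d(V\cap T)d^{-1}$, which is open in a $p$-Sylow subgroup of $D_{dw}$. So the local degree of $M|\Q$ at $dw$ is not divisible by $p^\infty$, and the same holds at $w$.

Suppose that $w$ and $dw$ induce distinct primes of $M$. Choose a number field $L\subset M$ on which they are distinct, and which is so large that the local degrees of $M|L$ at both primes are prime to $p$. By class field theory, there are classes in $\Br(L)[p]$ with arbitrarily prescribed invariants in $\frac1p\Z/\Z$ at these two primes. They restrict to $p^2$ distinct elements of $\Br(M)[p]$, a contradiction.

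Therefore $dw\in Vw$, that is, $d\in V(D\cap D_w)$. Since $V$ can be chosen arbitrarily small, we obtain $d\in D_w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We check condition (b) of Theorem~\ref{criterion}. Let $T\subset G_K\cap D_v$ be a local subgroup whose residue characteristic $\ell$ belongs to the set in (ii). Note that $\ell\neq p$ by Lemma~\ref{local}. The group $R=G_K\cap R_v$ is normalized by $T$. Being a non-abelian subgroup of $R_v$, it is a free pro-$\ell$-group of rank at least~$2$.

Let $w$ be the prime with $\alpha(T)\subset D_w$. Lemma~\ref{neukirch} shows that $\alpha(R)\subset D_w$. If $w$ did not divide $\ell$, then $\alpha(R)$ would inject into the metabelian group $D_w/R_w$, which is impossible. Hence $w\mid\ell$, and Theorem~\ref{criterion} gives the first assertion.

If $\alpha(G_K)=G_{K'}$, then $K'=\sigma K$, so $\sigma^{-1}$ restricts to an isomorphism $K'\to K$ which induces $\alpha$. As $\sigma$ is unique, two such maps $\alpha$ differ by an inner automorphism of $G_{K'}$ if and only if these restrictions agree. This is the second assertion.
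\end{proof}

It remains to justify the first remark of the introduction.

\begin{lemma}\label{quasi}
Let $\widetilde K$ be the Galois closure of $K|\Q$ and let $v$ be a nonarchimedean prime with $G_{\widetilde K}\cap D_v\neq1$. Then $G_K\cap R_v$ is non-abelian. In particular, $p$-quasi-number fields satisfy conditions {\rm (i)} and {\rm (ii)} of Theorem~\ref{main}.
\end{lemma}

\begin{proof}
The group $N=G_{\widetilde K}\cap D_v$ is normal in $D_v$. Suppose that $N\cap R_v$ is abelian, hence procyclic. Every subgroup of $D_v/R_v$ is generated by two elements, so $N$ is finitely generated. But a nontrivial finitely generated normal subgroup of the absolute Galois group of $\Q_\ell$ is open (\cite{Mo}, Theorem~1.7). Then $N\cap R_v$ is open in $R_v$ and cannot be abelian. This proves the first claim.

If $[\widetilde K:\Q]$ is not divisible by $p^\infty$, then $N\neq1$ for all $v$, because $p^\infty$ divides the order of $D_v$.
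\end{proof}

\section{Sylow subgroups}

We first show that a Sylow subgroup determines the eigenvalues of certain Iwasawa modules. That Iwasawa modules enter the structure of these groups was observed in \cite{BJN}.

Let $k$ be a global field of characteristic different from $p$, and let $P$ be a $p$-Sylow subgroup of $G_k$. Put $Z=\chi(P)$ and $F=P\cap\ker\chi$. We define the compact $Z$-module
\[
X(P)=F^{\ab}\big/\big\langle I(T)\mid T\subset P\text{ local}\big\rangle .
\]
Let $\mathcal L$ be the set of finite extensions of $k(\mu_p)$ inside the fixed field of $P$. For $L\in\mathcal L$ we put $L_\infty=L(\mu_{p^\infty})$. Since $\chi(G_L)$ is a pro-$p$-group, we have $\Gal(L_\infty|L)=Z$. Let $X(L)$ be the Galois group of the maximal abelian pro-$p$-extension of $L_\infty$ unramified at all tame primes.

We call a unit $\lambda\in\Qb_p$ an \emph{eigenvalue} of $\gamma\in Z$ on a compact module $X$ if $\gamma-\lambda$ is not injective on $X\otimes_{\Z_p}\Z_p[\lambda]$.

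\begin{proposition}\label{iwasawa}
The character $\chi|_P$ and the $Z$-module $X(P)$ are determined by the pro-$p$-group $P$. For $\gamma\in Z$, the eigenvalues of $\gamma$ on $X(P)$ are exactly its eigenvalues on the modules $X(L)$, $L\in\mathcal L$.
\end{proposition}

\begin{proof}
Local subgroups $T$ and their subgroups $I(T)$ are defined group-theoretically. By Lemma~\ref{local}, the group $T$ determines $\chi|_T$. By Lemma~\ref{move}, these restrictions determine $\chi|_P$. This proves the first assertion.

As $F=\bigcap_{L}G_{L_\infty}$, we have
\[
\Hom(F,\Q_p/\Z_p)=\varinjlim_{L\in\mathcal L}\Hom(G_{L_\infty},\Q_p/\Z_p).
\]
If a character $\theta:G_{L_\infty}\to\Q_p/\Z_p$ is unramified at all tame primes, then it vanishes on every $I(T)$. Conversely, assume that $\theta$ vanishes on every $I(T)$, and let $v_0$ be tame. We apply Lemma~\ref{move} over $L$ with $N=G_{L_\infty}$, noting that $NP=G_L$. We obtain $v\in Nv_0$ and a local subgroup $T\subset P$ such that $I(T)$ is a $p$-Sylow subgroup of the inertia group of $v$ in $G_L$. So $\theta$ is unramified at $v$, and hence at $v_0$. Taking duals, we find
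\[
X(P)=\varprojlim_{L\in\mathcal L}X(L).
\]
An eigenvector for $X(P)$ has nonzero image for some $L$, which gives one inclusion.

For $L\subset L'$ in $\mathcal L$, the degree $[L'_\infty:L_\infty]=[L':L]$ is prime to $p$. The maps
\[
[L':L]^{-1}\cor:\ X(L')^\vee\lang X(L)^\vee
\]
are $Z$-equivariant retractions of the restriction maps, and they are compatible as $L'$ grows. Hence $X(L)$ is a direct summand of $X(P)$, which gives the other inclusion.
\end{proof}

Let $\log$ denote the $p$-adic logarithm. By Proposition~\ref{iwasawa}, the set
\[
\Sigma(P)=\Big\{\frac{\log\lambda}{\log\gamma}\ \Big|\ \gamma\in Z\text{ of infinite order},\ \lambda\text{ an eigenvalue of }\gamma\text{ on }X(P)\Big\}\subset\Qb_p
\]
depends only on the isomorphism class of $P$. To study it for function fields, we need the following lemma.

\begin{lemma}\label{common}
Let $k_1$ and $k_2$ be global function fields with the same field of constants $\F_q$. Then there is a function field $L$ with field of constants $\F_q$ which is a finite separable extension of degree prime to $p$ of both $k_1$ and $k_2$.
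\end{lemma}

\begin{proof}
Let $C_i$ be the smooth projective curve of $k_i$. It has divisors of every degree by F.\,K.~Schmidt's theorem. Choose a very ample line bundle $\mathcal M_i$ on $C_i$ of degree $d_i$ prime to $pq$. A smooth projective variety over a finite field has smooth hypersurface sections of every sufficiently large degree (\cite{Po}, Theorem~1.1). So for some $n$ prime to $pq$ there is a smooth curve $C\subset C_1\times C_2$ in the linear system of $(\mathcal M_1\boxtimes\mathcal M_2)^{\otimes n}$. It is geometrically connected because it is ample. Its two projections have degrees $nd_2$ and $nd_1$. These are prime to $pq$, so the projections are separable. Take $L=\F_q(C)$.
\end{proof}

\begin{proposition}\label{weil}
Let $k$ be a global function field of characteristic $\ell\neq p$.

\smallskip
\begin{compactitem}
\item[\rm (i)] Every element of\/ $\Sigma(P)$ is a rational multiple of $\log\omega/\log\ell$ for some unit $\omega\in\Qb_p$ which is algebraic over $\Q$.
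\item[\rm (ii)] There are $s_1,s_2\in\Sigma(P)$ such that $1,s_1,s_2$ are linearly independent over $\Q$.
\end{compactitem}
\end{proposition}

\begin{proof}
Let $L\in\mathcal L$ have field of constants $\F_q$ and Jacobian $J$. The group $Z\cong\Z_p$ is generated by $q$, and $\Delta=\Gal(\overline\F_q|\F_q(\mu_{p^\infty}))$ has order prime to $p$. Therefore $X(L)=(T_pJ)_\Delta$. This is the direct summand of the Tate module belonging to those Frobenius eigenvalues $\omega$ which are principal units in $\Qb_p$. The eigenvalues of $\gamma=q^t$ on $X(L)$ are the numbers $\omega^t$. So $L$ contributes exactly the quotients $\log\omega/\log q$ to $\Sigma(P)$, and Proposition~\ref{iwasawa} gives (i).

For (ii), we may replace $k$ by a constant extension of degree prime to $p$. Thus we assume that its field of constants $\F_q$ contains $\mu_p$ and that $q\geq25$. Let $E$ be an elliptic curve over $\F_q$ with Frobenius eigenvalue $\omega$. Apply Lemma~\ref{common} to $k$ and $\F_q(E)$. Extend the constants of the resulting field by a degree $m$ prime to $p$ such that $\omega^m$ is a principal unit. By the Sylow theorems, the field obtained is $k$-isomorphic to a member of $\mathcal L$. Its Jacobian has $\omega^m$ as a Frobenius eigenvalue over $\F_{q^m}$. Hence $\log\omega/\log q\in\Sigma(P)$.

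Every integer prime to $\ell$ of absolute value less than $2\sqrt q$ is the trace of an ordinary elliptic curve over $\F_q$ (\cite{Wa}, Theorem~4.1). There are at least $10$ such integers. For such a curve, $\ell$ splits in the imaginary quadratic field $\Q(\omega)$, and $(\omega)$ is a power of one of the two primes above $\ell$. So $\Q(\omega)$ determines $\omega$ up to conjugation and roots of unity, and accounts for at most $6$ traces. We can therefore choose ordinary eigenvalues $\omega_1,\omega_2$ with $\Q(\omega_1)\neq\Q(\omega_2)$.

A relation $q^a\omega_1^b\omega_2^c=1$ implies $\omega_1^b\in\Q(\omega_1)\cap\Q(\omega_2)=\Q$, hence $b=0$. Likewise $c=0$, and then $a=0$. On units, the kernel of $\log$ consists of roots of unity. So $\log q,\log\omega_1,\log\omega_2$ are linearly independent over $\Q$, and we put $s_i=\log\omega_i/\log q$.
\end{proof}

We will use the $p$-adic six exponentials theorem of Lang and Serre \cite{Lang,Se}, in the following form. Let $x_1,x_2$ and $y_1,y_2,y_3$ be two families in a finite extension of $\Q_p$, each linearly independent over $\Q$, such that the six series $\exp(x_iy_j)$ converge. Then at least one of their values is transcendental.

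\begin{proof}[Proof of Theorem~\ref{function}]
It is clear that (c) implies (a). Assume (b). After constant extensions of degree prime to $p$, the fields $k_1$ and $k_2$ have the same field of constants. Let $L$ be as in Lemma~\ref{common}. A $p$-Sylow subgroup of $G_L$ is a $p$-Sylow subgroup of both $G_{k_1}$ and $G_{k_2}$. Since Sylow subgroups are conjugate, (c) follows.

Now assume (a). The group $P_1$ contains local subgroups, so it is not free. Therefore the characteristic of $k_2$ is not $p$. For an open subgroup $U$ of $P_1$ or of $P_2$, consider the restriction map
\[
H^2(U,\Z/p\Z)\lang\prod_{T\subset U\text{ local}}H^2(T,\Z/p\Z). \leqno (**)
\]
For $U\subset P_1$ it is injective by $(*)$, because all primes of $k_1$ are tame and a group $U\cap D_v$ with nonzero $H^2$ is local.

Suppose that $k_2$ is a number field. Choose a finite Galois extension $L|k_2$ which contains $\mu_p$ and has at least two primes above $p$. Then $U=P_2\cap G_L$ is a $p$-Sylow subgroup of $G_L$. A class in $\Br(L)$ with invariants $1/p$ and $-1/p$ at two primes above $p$, and $0$ elsewhere, restricts to a nonzero element of the kernel of $(**)$. This contradicts (a). Hence $k_2$ is a function field, of characteristic $\ell'\neq p$, say.

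We have $\Sigma(P_1)=\Sigma(P_2)$. Choose $s_1,s_2$ in this set as in Proposition~\ref{weil}\,(ii), and put
\[
(x_1,x_2)=(\log\ell,\ \log\ell'),\qquad (y_1,y_2,y_3)=(1,\ s_1,\ s_2).
\]
By Proposition~\ref{weil}\,(i), applied to $k_1$ and to $k_2$, each product $x_iy_j$ is a rational multiple of the logarithm of an algebraic number which is a $p$-adic unit. After multiplying the $y_j$ by a suitable positive integer, all six exponentials converge and are algebraic. So $\log\ell$ and $\log\ell'$ are linearly dependent over $\Q$, which means that $\ell=\ell'$.

Finally, let $\F_{\ell^{a_2}}$ be the field of constants of $k_2$, and let $Z_0\cong\Z_p$ be the $p$-Sylow subgroup of the subgroup of $\Z_p^\times$ generated by $\ell$. Then $\chi(P_i)$ has index $p^{v_p(a_i)}$ in $Z_0$. Proposition~\ref{iwasawa} gives $\chi(P_1)=\chi(P_2)$, hence $v_p(a_1)=v_p(a_2)$.
\end{proof}

\noindent
{\bf Remark.} For number fields, the modules $X(L)$ are the usual $p$-ramified Iwasawa modules. By Proposition~\ref{iwasawa}, if two number fields have isomorphic $p$-Sylow subgroups, then every eigenvalue of $X(k_1(\mu_p))$ occurs for some extension of $k_2$ of degree prime to $p$. We know of no substitute for the six exponentials theorem which applies to these eigenvalues.

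\begin{thebibliography}{MST}

\bibitem[BJN]{BJN} L.~Bary-Soroker, M.~Jarden, D.~Neftin, \emph{The Sylow subgroups of the absolute Galois group $\Gal(\Q)$}. Adv.\ Math.\ 284 (2015), 186--212.

\bibitem[Ja]{Ja} M.~Jarden, \emph{Algebraic Patching}. Springer 2011.

\bibitem[La]{La} J.~Labute, \emph{Demu\v{s}kin groups of rank $\aleph_0$}. Bull.\ Soc.\ Math.\ France 94 (1966), 211--244.

\bibitem[Lg]{Lang} S.~Lang, \emph{Introduction to Transcendental Numbers}. Addison-Wesley 1966.

\bibitem[LN]{LN} A.~Lubotzky, D.~Neftin, \emph{Sylow-conjugate number fields}. Israel J.\ Math.\ 257 (2023), 465--480.

\bibitem[MST]{MST} A.~Minamide, K.~Sawada, S.~Tsujimura, \emph{Families preserving isomorphisms via techniques in anabelian geometry: with an application to a generalized Neukirch-Uchida theorem}. arXiv:2608.01417.

\bibitem[Mo]{Mo} S.~Mochizuki, \emph{Topics in absolute anabelian geometry I: Generalities}. J.\ Math.\ Sci.\ Univ.\ Tokyo 19 (2012), 139--242.

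\bibitem[Ne]{Ne} J.~Neukirch, \emph{Kennzeichnung der $p$-adischen und der endlichen algebraischen Zahlk\"orper}. Invent.\ Math.\ 6 (1969), 296--314.

\bibitem[NSW]{NSW} J.~Neukirch, A.~Schmidt, K.~Wingberg, \emph{Cohomology of Number Fields}, 2nd ed. Springer 2008.

\bibitem[Po]{Po} B.~Poonen, \emph{Bertini theorems over finite fields}. Ann.\ of Math.\ 160 (2004), 1099--1127.

\bibitem[Se]{Se} J.-P.~Serre, \emph{D\'ependance d'exponentielles $p$-adiques}. S\'eminaire Delange--Pisot--Poitou 7 (1965/66), exp.~15.

\bibitem[Sh]{Sh} R.~Shimizu, \emph{The pro-$p$ anabelian geometry of number fields with a complex prime}. arXiv:2612.29355.

\bibitem[Uc]{Uc} K.~Uchida, \emph{Isomorphisms of Galois groups}. J.\ Math.\ Soc.\ Japan 28 (1976), 617--620.

\bibitem[Wa]{Wa} W.\,C.~Waterhouse, \emph{Abelian varieties over finite fields}. Ann.\ Sci.\ \'Ecole Norm.\ Sup.\ (4) 2 (1969), 521--560.

\end{thebibliography}

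\end{document}
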